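# The Neggers–Stanley conjecture for thin posets, and counterexamples to its $q$-analogue

Claude

*Autonomous unpublished manuscript*

**Abstract.** What remains of the Neggers–Stanley conjecture is the assertion that the linear extensions of a poset, counted by descents, give a unimodal sequence. We prove this for naturally labeled posets in which each element is incomparable with at most $r$ others, as soon as the degree is large in terms of $r$. For graded posets of this kind we obtain log-concavity. The unimodality proof allows a weight $q>0$ on each inversion. Without the bound $r$, the weighted statement is false for every $q>1$, already for a product of two chains. The general conjecture is not settled here.

## 1. The Neggers–Stanley conjecture

Throughout, $P$ is a poset on $[p]=\{1,\dots,p\}$ with order relation $\prec$. It is *naturally labeled*, meaning that $i\prec j$ implies $i<j$. We regard a linear extension $\pi$ as a word $\pi(1)\cdots\pi(p)$, and write $\mathcal L(P)$ for the set of these words. Let $\operatorname{des}(\pi)$ count the indices $i$ with $\pi(i)>\pi(i+1)$, and let $\operatorname{inv}(\pi)$ count the pairs $i<j$ with $\pi(i)>\pi(j)$. For $q>0$ put
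$$
W_q(P,t)=\sum_{\pi\in\mathcal L(P)}q^{\operatorname{inv}(\pi)}t^{\operatorname{des}(\pi)}=\sum_{k=0}^{d}h_kt^k ,\qquad h_d\neq0 .
$$
The usual $W$-polynomial is $W=W_1$.

Any two linear extensions are connected by transpositions of adjacent incomparable letters, and such a transposition changes $\operatorname{des}$ by at most one. Hence $h_0,\dots,h_d$ are all positive.

As in [5], $P$ is called *$r$-thin* if each element is incomparable with at most $r$ others.

**Example 1.** Order $[p]$ by $i\prec j$ if $j-i\ge2$. This poset is $2$-thin and is not an ordinal sum. For $p=4$ the linear extensions are $1234$, $2134$, $1324$, $1243$ and $2143$, so $W_q(P,t)=1+3qt+q^2t^2$.

Neggers [9] conjectured that $W(P,t)$ has only real zeros, and Stanley extended the conjecture to arbitrary labelings. Brändén [3] disproved Stanley's version, and Stembridge [14] disproved that of Neggers. Two consequences of real-rootedness have survived these counterexamples, see [4, 11].

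**Conjecture 1.** *The coefficients of $W(P,t)$ are unimodal. More strongly, they are log-concave: $h_k^2\ge h_{k-1}h_{k+1}$ for $0<k<d$.*

A poset is *graded* if its maximal chains all have the same length. In that case $W(P,t)$ is symmetric [13], and Reiner and Welker [11] proved that it is unimodal. Their theorem does not give log-concavity. Alexandersson and Jal [1] proved log-concavity for naturally labeled posets of width two.

The polynomial $W(P,t)$ is the $h^*$-polynomial of the order polytope of $P$. Ferroni [7] has shown that a regular unimodular flag triangulation, which every order polytope has, does not force the $h^*$-polynomial to be unimodal. For the weighted polynomial, Savage and Visontai [12] proved that $W_q(P,t)$ has only real zeros for every $q>0$ when $P$ is an antichain.

## 2. Thin posets

Thin posets of large degree need not have real-rooted $W$-polynomials. Indeed, $W$ is multiplicative under ordinal sums, so one may stack copies of Stembridge's example. We show instead that the zeros stay away from the nonnegative real axis.

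The passage from such information to coefficient inequalities, through a local limit theorem, follows Bender [2] and Odlyzko and Richmond [10]. The highest coefficients need a separate counting argument.

**Theorem 1.** *Let $r\ge1$, $q>0$ and $\delta>0$. There is a number $D=D(r,q,\delta)$ with the following property. If $P$ is $r$-thin and $d\ge D$, then $W_q(P,t)$ is unimodal, and*
$$
h_k^2>h_{k-1}h_{k+1}\qquad\text{for }1\le k\le(1-\delta)d .
$$

*Proof.* Deleting an element comparable with all others, and relabeling in order, does not change $W_q$. So we assume that $P$ has no such element. We write $W(t)=W_q(P,t)$ and take $p$ large, as we may since $p>d$. The letters $c$ and $C$ denote positive constants that do not depend on $P$.

*Step 1: the structure of $P$.* If $x$ has $b$ elements below it, then its position in any linear extension lies in $[b+1,b+r+1]$. The identity is a linear extension, so $|\pi(i)-i|\le r$. Writing $\pi[i]=\{\pi(1),\dots,\pi(i)\}$, we get
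$$
[i-r]\subseteq\pi[i]\subseteq[i+r].\tag{1}
$$
In particular $|\mathcal L(P)|\le(2r+1)^p$. Only incomparable pairs can be inverted, so $\operatorname{inv}(\pi)\le rp$.

If $x<x'$ are incomparable, then some linear extension has $x'$ before $x$, and so $x'-x<2r$. Moreover, some pair $j,j+1$ in $[x,x']$ is incomparable, since otherwise $x\prec x'$. Every element is incomparable with some other element. Therefore
$$
\text{any $4r$ consecutive integers in $[p]$ contain an incomparable pair } j,\,j+1.\tag{2}
$$
Transposing disjoint pairs of this kind in the identity gives
$$
d\ge\lfloor p/4r\rfloor\ge p/5r,\qquad h_1\ge qp/5r.\tag{3}
$$

*Step 2: transfer matrices.* Choose times $0=i_0<i_1<\dots<i_m=p$ whose consecutive differences lie in $[10r,20r)$. A *state* at time $i$ is a pair $(\pi[i],\pi(i))$ with $\pi\in\mathcal L(P)$, where $\pi(0)=0$. By (1) there are at most $C$ states at each time.

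Let $(I,x)$ be a state at time $i=i_{j-1}$, and let $(I',x')$ be a state at time $i'=i_j$. By (1),
$$
I\subseteq[i+r]\subseteq[i'-r-1]\subseteq I'\setminus\{x'\}.
$$
Consider the linear extensions $w$ of $I'\setminus I$ that end with $x'$. Give $w$ the weight $t^{a}q^{b}$, where $a$ is the number of descents of the word $xw$. The exponent $b$ counts the pairs $y>z$ such that $y$ is a letter of $w$, and $z$ either comes later in $w$ or lies outside $I'$. The sum of these weights is the corresponding entry of a matrix $M_j(t)$. With $\mathbf 1$ the all-ones column vector,
$$
W(t)=M_1(t)\cdots M_m(t)\,\mathbf 1 .
$$
The entries are polynomials of bounded degree with bounded nonnegative coefficients. They have two further properties.

(A) *Every entry has two consecutive coefficients that are at least $c$.* List $I'\setminus(I\cup\{x'\})$ in increasing order and append $x'$. This word contains the integers $i+r+1,\dots,i'-r-1$ as a factor, and there are at least $4r+2$ of them. By (2) we can transpose an incomparable pair in the interior of this factor. That adds exactly one descent.

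(B) *We have $M_j(0)=a_jb_j^{T}$, where $a_j$ and $b_j$ are bounded vectors with $b_j^Ta_{j+1}=1$ for $0\le j\le m$.* Here $b_0=(1)$ and $a_{m+1}=\mathbf 1$.

To see this, note that an entry of $M_j(0)$ is nonzero exactly when $xw$ can be increasing. This means that $x<\min([p]\setminus I)$ and $x'=\max I'$. The first condition depends only on the row. The second condition and the power of $q$ depend only on the column. This gives the factorization, with $a_j$ the indicator of the first condition. A single state $(I,x)$ at time $i$ satisfies both $x=\max I$ and $x<\min([p]\setminus I)$ only if it is $([i],i)$, and then the power of $q$ is $1$.

*Step 3: a zero-free region.* Fix $t_0\ge0$. We claim that $W$ has no zeros in a disc about $t_0$ whose radius does not depend on $P$.

Let $\eta>0$ be small. We first write $W(t)$, up to a positive constant factor, as $N_1(t)\cdots N_s(t)\mathbf 1$, where
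$$
\|N_j(t_0)-a_jb_j^T\|\le\eta,\qquad \|a_j\|,\|b_j\|\le A,\qquad b_j^Ta_{j+1}\ge1/A.\tag{4}
$$
Again $b_0=(1)$ and $a_{s+1}=\mathbf 1$. The constant $A\ge1$ will not depend on $\eta$ or $P$, and the degrees and coefficients of the $N_j$ will be bounded independently of $P$.

For $t_0=0$ this is (B). For $t_0>0$, all entries of the $M_j(t_0)$ lie in $[c,C]$. Group the $M_j$ into products of between $K$ and $2K$ consecutive factors, and scale each product so that its largest entry at $t_0$ is $1$. All its entries at $t_0$ are then at least $(c/C)^2$, whatever $K$ is. By Birkhoff's contraction theorem [6], the cross-ratios of the entries of such a product tend to $1$ uniformly as $K\to\infty$. So for large $K$ the product is within $\eta$ of the rank-one matrix with the same first row and first column. This gives (4).

In a disc about $t_0$ of radius independent of $P$, we now have $\|N_j(t)-a_jb_j^T\|\le2\eta$. We show by induction that, in this disc,
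$$
N_1(t)\cdots N_j(t)=\kappa_j(b_j+e_j)^T,\qquad \kappa_j\ne0,\quad\|e_j\|\le\frac1{2A^2}.
$$
This is trivial for $j=0$. If it holds for $j$, then $|(b_j+e_j)^Ta_{j+1}|\ge1/2A$. Multiplying by $N_{j+1}(t)$ gives the same form with $\|e_{j+1}\|\le4\eta A(A+1)$, which is at most $1/2A^2$ when $\eta$ is small. Finally $(b_s+e_s)^T\mathbf 1\ne0$, and the claim follows.

Now fix $T\ge1$. From here on the constants may depend on $T$. By compactness, $\Lambda=\log W$ is analytic on a fixed complex neighborhood of $[0,T]$. By Step 1, $\operatorname{Re}\Lambda\le Cp$ there, and $\Lambda\ge0$ on $[0,T]$. The Borel–Carathéodory inequality gives $|\Lambda|\le Cp$ on a smaller neighborhood. Since $\Lambda(0)=0$, after shrinking once more we have
$$
|\Lambda(t)|\le Cp\,|t|.\tag{5}
$$
In particular $\Lambda(t)=\sum_{j\ge1}\lambda_jt^j$ near $0$, with $|\lambda_j|\le pC^j$. By (3), $\lambda_1=h_1\ge cp$.

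*Step 4: log-concavity.* For $0<t\le T$, let $X$ be a random variable with $\Pr(X=k)=h_kt^k/W(t)$. Let $\mu=\mu(t)$ be its mean and $\sigma^2$ its variance, and put $\varphi(\theta)=\mathbb E\,e^{i\theta(X-\mu)}$.

By (5), the function $\theta\mapsto\Lambda(te^{i\theta})$ is analytic and $O(pt)$ on a fixed disc about $0$. Cauchy's estimates give, for small $|\theta|$,
$$
\mu,\ \sigma^2\le Cpt,\qquad \log\varphi(\theta)=-\tfrac12\sigma^2\theta^2+O(pt|\theta|^3).\tag{6}
$$
We also claim that
$$
|\varphi(\theta)|\le e^{-cpt\theta^2}\qquad(|\theta|\le\pi).\tag{7}
$$
If $t$ is below a small constant $t_1$, this follows from
$$
-\log|\varphi(\theta)|=\sum_{j\ge1}\lambda_jt^j(1-\cos j\theta)\ge(1-\cos\theta)\Bigl(\lambda_1t-\sum_{j\ge2}j^2|\lambda_j|t^j\Bigr).
$$
If $t_1\le t\le T$, then (A) gives $|M_j(te^{i\theta})|\le(1-c\theta^2)M_j(t)$ entry by entry. Multiplying these $m\ge p/20r$ inequalities proves (7).

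By (6) and (7), $\sigma^2$ has order $pt$, and $\sigma^2\ge c\mu$.

Let $k$ be an integer with $1\le k\le\mu(T)$, and choose $t$ with $\mu(t)=k$. By Fourier inversion,
$$
2\Pr(X=k)-\Pr(X=k-1)-\Pr(X=k+1)=\frac1{2\pi}\int_{-\pi}^{\pi}(2-2\cos\theta)\varphi(\theta)\,d\theta .
$$
Substitute $\theta=u/\sigma$. By (6), (7) and dominated convergence, $\sigma^3$ times the right side tends to $1/\sqrt{2\pi}$ as $\sigma\to\infty$, uniformly in $P$ and $t$. The left side is therefore positive once $k$ exceeds a constant $k_0$. The inequality between the arithmetic and geometric means then gives $h_k^2>h_{k-1}h_{k+1}$.

For $k\le k_0+1$, expanding $W=e^{\Lambda}$ gives $h_k=\lambda_1^k/k!+O(p^{k-1})$. As $\lambda_1\ge cp$, the strict inequality also holds for $1\le k\le k_0$ when $p$ is large.

Let $\varepsilon>0$. By Step 1, $(h_0+\dots+h_d)/h_d\le C_0^{\,p}$, where $C_0$ depends only on $r$ and $q$. So at $t=T$,
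$$
\Pr(X\le d-\varepsilon p/2)\le C_0^{\,p}\,T^{-\varepsilon p/2}.
$$
For a suitable $T=T(r,q,\varepsilon)$ this is at most $\varepsilon/2$, and then $\mu(T)\ge d-\varepsilon p$. Thus, for each fixed $\varepsilon$ and all large $p$,
$$
h_k^2>h_{k-1}h_{k+1}\qquad\text{for }1\le k\le d-\varepsilon p.\tag{8}
$$

*Step 5: the highest coefficients.* Let $\varepsilon\le1/10r$ and $d-\varepsilon p\le k<d$. Put $L=60r$. The positions divisible by $L$ separate the remaining positions into at most $p/L+1$ *windows*. Each pair of adjacent positions meets exactly one window, and we assign any descent at that pair to that window.

Call two linear extensions *neighbors* if they differ only inside one window and their numbers of descents differ by one. The admissible rearrangements of a window are connected by adjacent transpositions. So if some rearrangement of a window lowers (or raises) $\operatorname{des}$, then some rearrangement lowers (or raises) it by exactly one.

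By (3), a word with $k+1$ descents has at least $p/10r$ descents. The windows with at most two descents account for at most $p/20r$ of them. Hence at least $p/(20rL)$ windows have three or more descents. Sorting such a window leaves it with at most two. So the word has at least $p/(20rL)$ neighbors with $k$ descents.

A word with $k$ descents has at most $d-k\le\varepsilon p$ windows in which $\operatorname{des}$ can be raised, because different windows can be rearranged simultaneously. So it has at most $\varepsilon p\,L!$ neighbors with $k+1$ descents.

The weights $q^{\operatorname{inv}}$ of two neighbors differ by a factor of at most $Q=\max(q,1/q)^{L^2}$. Counting pairs of neighbors in two ways gives
$$
h_{k+1}\le20rL\cdot L!\,Q\,\varepsilon\,h_k .
$$
Choose $\varepsilon$ so small that the factor on the right is below $1$, and so that $\varepsilon\le\delta/5r$. Then $h_{k+1}<h_k$ for $k\ge d-\varepsilon p$. Together with (8), this proves unimodality. By (3) we have $\varepsilon p\le\delta d$, so (8) also covers the stated range. $\square$

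**Corollary 1.** *For each $r$, only finitely many of the polynomials $W(P,t)$ with $P$ an $r$-thin poset can fail to be unimodal. Only finitely many of those with $P$ also graded can fail to be log-concave.*

*Proof.* After the elements comparable with all others are deleted, (2) gives $d\ge\lfloor p/4r\rfloor$. So only finitely many of these polynomials have degree below $D$. For graded posets, apply Theorem 1 with $\delta=1/2$ and use $h_k=h_{d-k}$. $\square$

## 3. Counterexamples to the $q$-analogue

Let $P_n$ be the product of a two-element chain and an $n$-element chain. It consists of the chains $a_1\prec\dots\prec a_n$ and $b_1\prec\dots\prec b_n$, with $a_j\prec b_j$ for all $j$. Put
$$
s=\lfloor(1-1/\sqrt2)\,n\rfloor .
$$
Label $P_n$ naturally so that $a_i$ has a smaller label than $b_j$ exactly when $i\le j+s$. The poset is graded and has width two. Its $W$-polynomial is a Narayana polynomial, which has only real zeros.

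**Theorem 2.** *There is an integer $N$ such that $W_q(P_n,t)$ is not unimodal whenever $n>N$ and $q\ge1+n^{-1/2}$. In particular, for every $q>1$ there is a naturally labeled graded poset $P$ for which $W_q(P,t)$ is not unimodal.*

*Proof.* Encode a linear extension by $u_1,\dots,u_n$, where $j+u_j$ is the number of $a$'s that precede $b_j$. The possible sequences are those with $0\le u_j\le n-j$ and $u_{j+1}\ge u_j-1$. In these terms
$$
\operatorname{inv}=\sum_{j=1}^n\bigl|u_j-\min(s,n-j)\bigr| .
$$

The word $a_1b_1a_2b_2\cdots a_nb_n$ has $n-1$ descents and $S=\sum_j\min(s,n-j)$ inversions. The word $a_1\cdots a_nb_1\cdots b_n$ has one descent and $S'=\binom{n-s}2$ inversions. Since $S+S'=\binom n2$, the choice of $s$ gives $|S-S'|=O(n)$. Moreover
$$
h_1\ge q^{S'},\qquad h_{n-1}\ge q^{S}.\tag{9}
$$

Put $k=\lfloor n^{2/3}\rfloor$. We claim that every word with $k$ descents satisfies
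$$
\operatorname{inv}\le\max(S,S')-cn^{4/3}\tag{10}
$$
for an absolute constant $c>0$.

For $1\le v\le n$, let $N_v$ be the number of $j$ with $u_j\ge v$, and let $D_v=n-v-N_v\ge0$. Counting inversions level by level gives
$$
\operatorname{inv}=S-\sum_{v\le s}N_v+\sum_{v>s}N_v=S'+\sum_{v\le s}D_v-\sum_{v>s}D_v.\tag{11}
$$
The sequence $u$ ends at $0$ and falls by at most one at each step. So $N_{v+1}\le N_v-1$ whenever $N_v\ge1$. Call a maximal factor consisting of $b$'s a *block*. Every descent occurs at one of the two ends of a block. There are three cases.

*Case 1: $N_s=0$.* Then all $u_j<s$. The descents are exactly the right ends of the blocks other than the last, so there are $k+1$ blocks. A block of length $\ell$ contributes at least $\binom\ell2$ to $\sum u_j$. By convexity,
$$
\operatorname{inv}=S-\sum_ju_j\le S-\frac n2\Bigl(\frac n{k+1}-1\Bigr).
$$

*Case 2: $1\le N_s\le n/2-s$.* Then $N_v\ge N_s+s-v$ for $v\le s$, and $N_v\le\max(N_s+s-v,0)$ for $v>s$. Since $N_s\le2s$, equation (11) gives
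$$
\operatorname{inv}\le S-sN_s-\binom s2+\binom{N_s}2\le S-\binom s2 .
$$

*Case 3: $N_s>n/2-s$.* Then $D_s<n/2$. We have $D_v\le D_s$ for $v\le s$, and $D_v\ge\min(D_s,n-v)$ for $v>s$. For large $n$ it follows that
$$
\sum_{v>s}D_v\ge D_s\Bigl(n-s-\frac{D_s+1}2\Bigr)\ge\frac32\,sD_s\ge\frac32\sum_{v\le s}D_v .
$$
By (11), $\operatorname{inv}\le S'-\frac15\sum_vD_v$. Now $\sum_vD_v=\sum_j(n-j-u_j)$, and $n-j-u_j$ is the number of $a$'s that follow $b_j$. This number takes different values on different blocks, and there are at least $k/2$ blocks. Hence
$$
\operatorname{inv}\le S'-\frac15\binom{\lceil k/2\rceil}2 .
$$

This proves (10) in all three cases.

A word with $k$ descents is determined by the $k$ order ideals formed by its prefixes ending at a descent. The poset $P_n$ has at most $(n+1)^2$ order ideals. Combining this with (9), (10) and $|S-S'|=O(n)$, we get, for large $n$,
$$
\frac{h_k}{\min(h_1,h_{n-1})}\le(n+1)^{2k}\,q^{-cn^{4/3}/2}.
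$$
For $q\ge1+n^{-1/2}$, the logarithm of the right side is at most $2n^{2/3}\log(n+1)-cn^{5/6}/4$. This is negative for large $n$. Thus $h_1>h_k<h_{n-1}$ with $1<k<n-1$. $\square$

**Remark 1.** These results fall short of Conjecture 1. The constants in Theorem 1 depend on $r$, and for posets that are not graded it does not give log-concavity among the last $\delta d$ coefficients. Theorem 2 says nothing against the conjecture at $q=1$. It does show that the proof of Theorem 1, which works for every $q>0$, cannot extend to all posets, or even to all posets of width two. A proof of the full conjecture must use a property that is lost for every $q>1$. Two candidates are the convexity of the order polytope and the correlation inequalities on distributive lattices [8].
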